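\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\dH{\dim_{\mathcal{H}}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Salem Measures without Fourier Frames: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liu proved that the unit interval carries Salem measures of every dimension $0<s\leq 1$ with no Fourier frame. We prove this from scratch, without assuming that Salem measures exist, by one moment computation and by testing the frame inequality on two intervals.

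We also recover all four types of their examples. Our first example is an infinite convolution. The other three (non-convolution Cantor sets, Brownian images and Diophantine approximations) follow from a single elementary criterion. In particular the Diophantine case, which takes four sections in the original proof, reduces to one lower bound near the origin.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be a nonzero finite Borel measure on $\R$. We say that $\mu$ has a Fourier frame if there are a countable set $\Lambda\subset\R$, called a frame spectrum, and constants $0<A\leq B<\infty$ with
\begin{equation}\label{frame}
A\|f\|_{L^2(\mu)}^2\leq \sum_{\lambda\in\Lambda}|\hat{f\,d\mu}(\lambda)|^2\leq B\|f\|_{L^2(\mu)}^2,\quad \forall\,f\in L^2(\mu).
\end{equation}
The notion goes back to Duffin and Schaeffer \cite{DS52}. The basic example is an orthogonal basis of exponentials, and a measure with such a basis is called spectral.

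Lebesgue measure on a set of finite positive measure always has a Fourier frame \cite{NOU16}. Singular measures can behave either way. The one-fourth Cantor measure is spectral \cite{JP98}, while two recent preprints \cite{DLT26,FSW26} show that the one-third Cantor measure has no Fourier frame, answering a question of Strichartz.

Earlier obstructions include the pure type theorems of He, Lai and Lau \cite{HLL13} and of Lev \cite{Lev18}, and the uniformity principle of Dutkay and Lai \cite{DL14}. Iosevich, Lai, Liu and Wyman \cite{ILLW22} ruled out Fourier frames for the surface measure of a sphere. This is a Salem measure: its Fourier transform decays as fast as the dimension of its support allows. Li and Liu then found examples on the line, in every family of Salem measures known at the time.

\begin{thm}[Li and Liu \cite{LL25}]\label{thm-main}
Let $0<s\leq 1$. Some $s$-dimensional Salem measure on $[0,1]$ has no Fourier frame. Up to an affine change of variable, such a measure can be obtained in each of the following ways:
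\begin{enumerate}[(a)]
\item as an almost Ahlfors--David regular infinite convolution;
\item on a random Cantor set with independent choices in every interval;
\item almost surely, as the Brownian image of a fixed measure;
\item deterministically, on a set of well approximable numbers.
\end{enumerate}
\end{thm}

The Salem property alone is no obstruction. Lai, Shi and Xie \cite{LSX26} have since constructed spectral Salem measures of every dimension; see also \cite{FWZ26}.

This paper gives a simpler proof of Theorem \ref{thm-main}. For the existence assertion, the shortest argument we know is the ``one-line construction'' in \cite[Section 2.2]{LL25}. It combines three results: the existence of Salem measures, the stability of Fourier decay under smooth cutoffs, and the theorem of Dutkay and Lai. We quote none of them. We build a random Salem measure directly and double one weight at each step. Frames are then excluded by putting two indicator functions into \eqref{frame}. A reader who prefers to quote the existence of Salem measures needs only Proposition \ref{prop-twin} and the example \eqref{copies} after it.

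The larger saving is in (a)--(d). For (a) we need no quantitative linear independence of the digits, and for (b) no large deviation estimate or induction on scales. For (d), Li and Liu report that they found no simple criterion. Their proof \cite[Sections 6--9]{LL25} uses a specially designed bump function, an auxiliary measure with a Frostman estimate, and a comparison of shifted Fourier coefficients. Our main new ingredient, Proposition \ref{prop-gap}, is a simple criterion that replaces all of this. It settles (b) and (c) as well.

Our examples are of the same types as those in \cite{LL25}, but are not identical to them. We do not revisit two side results of that paper, the logarithmic decay bound for Brownian images and the planar arc.

\subsection*{Organization}
Section \ref{sec-prelim} contains two lemmas on moments and the criteria for nonexistence. Sections \ref{sec-conv}, \ref{sec-nonconv}, \ref{sec-images} and \ref{sec-dioph} prove (a), (b), (c) and (d). The existence assertion is complete after Section \ref{sec-conv}, which uses only Section \ref{subsec-Salem} and Proposition \ref{prop-twin}.

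\subsection*{Notation}
We put $e(x):=e^{-2\pi i x}$ and $\hat\mu(\xi):=\int e(x\xi)\,d\mu(x)$. For a $1$-periodic function $F$, $\hat F(k):=\int_0^1 e(kx)F(x)\,dx$. Balls $B(x,r)$ and neighborhoods $\mathcal N_r(E)$ are closed.

We write $X\lesssim Y$ for $X\leq CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $s$, on the indicated subscripts and, in almost sure statements, on the outcome.

\section{Preliminaries}\label{sec-prelim}

\subsection{Salem measures and moments}\label{subsec-Salem}
A nonzero finite measure $\mu$ with compact support is an $s$-dimensional Salem measure if $\dH\supp\mu=s$ and
\begin{equation}\label{decay}
|\hat\mu(\xi)|\lesssim_t|\xi|^{-t/2},\quad\forall\,0<t<s.
\end{equation}
This property and the existence of a Fourier frame are both unaffected by normalization and by affine changes of variable.

Recall that for $0<t<1$,
$$I_t(\mu):=\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y)=c_t\int|\hat\mu(\xi)|^2|\xi|^{t-1}\,d\xi,$$
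and that $I_t(\mu)<\infty$ implies $\dH\supp\mu\geq t$ \cite[Chapters 2 and 3]{Mat15}. Under \eqref{decay} these energies are finite for all $t<s$. So to show that $\mu$ is an $s$-dimensional Salem measure, it suffices to check \eqref{decay} and $\dH\supp\mu\leq s$.

The classical sources of Salem measures are random Cantor sets \cite{Sal51,Blu96,Blu99,LP09,Che16}, random images \cite{Kah85} and Diophantine approximations \cite{Kau81}. In the random cases we use the moment method of Salem and Kahane, in the form of two standard lemmas.

\begin{lem}\label{lem-moment}
Let $X_1,\dots,X_n$ be independent real random variables with $|\E\,e(kX_j)|\leq\delta$ for all $j$ and all integers $k\neq0$. If $a_j\in\mathbb C$ and $\sum|a_j|\leq1$, then for every integer $m\geq1$,
$$\E\Big|\sum_j a_je(X_j)\Big|^{2m}\leq m!\Big(\sum_j|a_j|^2\Big)^m+\delta.$$
\end{lem}
\begin{proof}
Expand the power into the terms
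$$a_{j_1}\cdots a_{j_m}\overline{a_{k_1}\cdots a_{k_m}}\;e(X_{j_1}+\cdots+X_{j_m}-X_{k_1}-\cdots-X_{k_m}).$$
Those in which $(k_1,\dots,k_m)$ is a rearrangement of $(j_1,\dots,j_m)$ add up to at most $m!(\sum|a_j|^2)^m$. In any other term some $X_j$ has a nonzero integer coefficient, so by independence the exponential has expectation of modulus at most $\delta$.
\end{proof}

\begin{lem}\label{lem-decay}
Let $\mu$ be a random probability measure with compact support. Suppose that for all integers $m\geq1$ and all $0<t<s$,
$$\E|\hat\mu(\xi)|^{2m}\lesssim_{m,t}|\xi|^{-mt}.$$
Then \eqref{decay} holds almost surely.
\end{lem}
\begin{proof}
By Fubini, almost surely $\int_{|\eta|\geq1}|\eta|^{mt-2}|\hat\mu(\eta)|^{2m}\,d\eta<\infty$ for all $m$ and all rational $t\in(0,s)$. Fix such an outcome and a Lipschitz constant $L\geq1$ for $\hat\mu$. If $|\xi|\geq2$ and $h=|\hat\mu(\xi)|$, then $|\hat\mu|\geq h/2$ on $B(\xi,h/(2L))$. Hence $|\xi|^{mt-2}h^{2m+1}\lesssim_{m,t}1$. The resulting exponent $(mt-2)/(2m+1)$ can be made arbitrarily close to $s/2$.
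\end{proof}

\subsection{Criteria for the nonexistence of Fourier frames}\label{subsec-criteria}
The first criterion is the easiest case of the uniformity principle \cite{DL14}. The same computation underlies \cite[Proposition 2.1]{LL25}.

\begin{prop}\label{prop-twin}
Suppose \eqref{frame} holds, and $I,J$ are sets of positive measure such that $\mu|_I/\mu(I)$ is a translate of $\mu|_J/\mu(J)$. Then $\mu(I)/\mu(J)\leq B/A$.
\end{prop}
\begin{proof}
The sum $S=\sum_{\lambda}|\hat{\mu|_I}(\lambda)|^2/\mu(I)^2$ is unchanged when $I$ is replaced by $J$. Taking $f=\chi_I$ and $f=\chi_J$ in \eqref{frame} gives $\mu(I)S\leq B$ and $\mu(J)S\geq A$.
\end{proof}

This already turns any $s$-dimensional Salem probability measure $\nu$ on $[0,1]$ into a Salem measure without frames. Write $\nu_I$ for its affine copy on an interval $I$, let $I_n,J_n$ be the two halves of $[2^{-n},2^{1-n}]$, and put
\begin{equation}\label{copies}
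\mu:=\sum_{n\geq1}\big(2^{-n}\nu_{I_n}+4^{-n}\nu_{J_n}\big).
\end{equation}
The support consists of $0$ and countably many copies of $\supp\nu$, and $|\hat\mu(\xi)|\lesssim_t\sum_n2^{-n}(2^{-n}|\xi|)^{-t/2}\lesssim|\xi|^{-t/2}$ for $0<t<s$. So $\mu$ is Salem of dimension $s$. As $\nu$ has no atoms, Proposition \ref{prop-twin} applies to $I_n,J_n$, and a frame would give $2^n\leq B/A$ for all $n$.

The second criterion requires no translation structure. At each scale it compares the size of $\hat\mu$ with the mass of the heaviest interval,
$$M(R):=\sup_{x\in\R}\mu([x,x+1/R]).$$

\begin{prop}\label{prop-gap}
Let $\mu$ be a nonzero finite Borel measure on $\R$. Suppose there are sequences $a_i,R_i>0$ such that
\begin{enumerate}[(i)]
\item $|\hat\mu(\xi)|\leq\sum_i a_i(1+|\xi|/R_i)^{-1}$ for all $\xi\in\R$;
\item $\sum_i a_iM(R_i)^{-1/2}<\infty$;
\item $\sup_iR_iM(R_i)=\infty$.
\end{enumerate}
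Then $\mu$ has no Fourier frame.
\end{prop}
\begin{proof}
Assume \eqref{frame}. Let $I$ be an interval of length $1/R$ with center $x_0$, and let $f(x)=\chi_I(x)e(-yx)$. Whenever $|\lambda-y|\leq R/3$,
$$|\hat{f\,d\mu}(\lambda)|\geq\int_I\cos\big(2\pi(\lambda-y)(x-x_0)\big)\,d\mu(x)\geq\frac{\mu(I)}2.$$
By the upper frame bound there are at most $4B/\mu(I)$ such $\lambda\in\Lambda$. Since $I$ and $y$ are arbitrary,
\begin{equation}\label{count}
\#(\Lambda\cap[y,y+R])\leq 8B/M(R),\quad\forall\,y\in\R,\ R>0.
\end{equation}
In particular $\Lambda$ misses an open interval of length $RM(R)/(8B+\mu(\R))$. So by (iii) there are points $\xi_k$ with $d_k:=\dist(\xi_k,\Lambda)\to\infty$.

For each integer $j\geq1$, at most $16B/M(R_i)$ points of $\Lambda$ satisfy $(j-1)R_i\leq|\lambda-\xi_k|<jR_i$, and none do unless $j>d_k/R_i$. The lower frame bound for $f(x)=e(-\xi_kx)$, followed by (i) and Minkowski's inequality, therefore gives
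$$\sqrt{A\mu(\R)}\leq\Big(\sum_{\lambda\in\Lambda}|\hat\mu(\lambda-\xi_k)|^2\Big)^{1/2}\leq4\sqrt B\sum_i\frac{a_i}{M(R_i)^{1/2}}\Big(\sum_{j>d_k/R_i}\frac1{j^2}\Big)^{1/2}.$$
By (ii) and dominated convergence the right side tends to $0$ as $k\to\infty$, a contradiction.
\end{proof}

Both steps have precedents. Counting bounds like \eqref{count} appear in \cite{DHSW11,Shi21}. Fourier decay was used to limit the gaps in a spectrum by Iosevich and Pedersen \cite{IP00}, and it is played against the lower frame bound in \cite{Lev18,ILLW22}. What we add is that heavy intervals are needed only at the scales $R_i$, however sparse these are. Taking all dyadic scales recovers the case of \cite[Proposition 2.2]{LL25} that is used in that paper.

\begin{cor}\label{cor-heavy}
Let $0\leq\alpha<\beta\leq1$. If $|\hat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$, and $\sup_x\mu(B(x,r))\gtrsim r^\alpha$ for $0<r\leq1$, then $\mu$ has no Fourier frame.
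\end{cor}
\begin{proof}
Take $R_i=2^i$ and $a_i=C2^{-i\beta/2}$ for $i\geq0$, and note that $M(R_i)\gtrsim2^{-i\alpha}$.
\end{proof}

\section{Random Cantor sets: convolutions}\label{sec-conv}
As in \cite[Section 3]{LL25}, we put unequal weights on a random infinite convolution. That paper follows Salem and randomizes the contraction ratios. We follow Bluhm \cite{Blu96} and randomize the digits, which makes the factors of $\hat\mu$ independent.

\begin{thm}\label{thm-conv}
Let $0<s\leq1$. There are finitely supported probability measures $\nu_n$ such that $\mu=\nu_1*\nu_2*\cdots$ is an $s$-dimensional Salem measure on $[0,1]$ with no Fourier frame. In addition,
\begin{equation}\label{AD}
r^{s+\epsilon}\lesssim_\epsilon\mu(B(x,r))\lesssim_\epsilon r^{s-\epsilon},\quad\forall\,x\in\supp\mu,\ 0<r<1.
\end{equation}
\end{thm}

\begin{proof}
Put $\ell_n:=2^{-n}(n!)^{-1/s}$ for $n\geq0$. For $1\leq j\leq n$ let $X_{n,j}$ be independent, with $X_{n,j}$ uniform on $[\frac{j-1}n,\frac{j-1}n+\frac1{4n}]$. We count the first digit twice:
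$$\nu_n:=\frac1{n+1}\Big(\delta_{\ell_{n-1}X_{n,1}}+\sum_{j=1}^n\delta_{\ell_{n-1}X_{n,j}}\Big),\qquad\mu:=\nu_1*\nu_2*\cdots.$$
The convolution converges because $\sum\ell_n<\infty$. The intervals of level $n$ are
$$\sum_{k=1}^n\ell_{k-1}X_{k,j_k}+[0,\ell_n],\quad1\leq j_k\leq k.$$
Since $\ell_n/\ell_{n-1}\leq1/(2n)$, they are pairwise disjoint and each lies in its parent of level $n-1$, starting from $[0,1]$. These $n!$ intervals cover $\supp\mu$, and $n!\,\ell_n^s\leq1$. Hence $\dH\supp\mu\leq s$.

\emph{No frames.} On each interval of level $n$, the measure $\mu$ is a multiple of a translate of $\nu_{n+1}*\nu_{n+2}*\cdots$. The heaviest of these intervals has mass $2^n/(n+1)!$ and the lightest has mass $2/(n+1)!$. The ratio is unbounded, so Proposition \ref{prop-twin} excludes Fourier frames for every outcome.

\emph{Fourier decay.} For every integer $k\neq0$,
$$|\E\,e(k\ell_{n-1}\xi X_{n,j})|\leq\frac{4n}{\pi\ell_{n-1}|\xi|}\leq\frac1{\ell_n|\xi|}.$$
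The weights of $\nu_n$ are at most $2/n$, so Lemma \ref{lem-moment} gives
$$\E|\hat{\nu_n}(\xi)|^{2m}\leq m!\,(2/n)^m+(\ell_n|\xi|)^{-1}.$$
For $|\xi|\geq2$ let $N$ be the largest integer with $N^m/\ell_N\leq|\xi|$. The last bound is at most $C_mn^{-m}$ for all $n\leq N$. By independence and $|\hat{\nu_n}|\leq1$,
$$\E|\hat\mu(\xi)|^{2m}\leq\prod_{n=1}^N\E|\hat{\nu_n}(\xi)|^{2m}\leq C_m^N(N!)^{-m}.$$
The choice of $N$ gives $s\log|\xi|=\log N!+O_m(N)$, and hence $N=o(\log|\xi|)$. So the right side equals $|\xi|^{-ms+o(1)}$ as $|\xi|\to\infty$. By Lemma \ref{lem-decay}, $\mu$ is almost surely an $s$-dimensional Salem measure. This proves the existence assertion of Theorem \ref{thm-main}.

\emph{Regularity.} If $x\in\supp\mu$ and $\ell_n\leq r<\ell_{n-1}$, then $B(x,r)$ contains an interval of level $n$ and meets at most three of level $n-1$. All these intervals have mass $e^{O(n)}/n!=r^{s+o(1)}$, which proves \eqref{AD}.
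\end{proof}

\section{Random Cantor sets: non-convolutions}\label{sec-nonconv}
Now every interval is placed independently inside its parent, with overlaps allowed. For related models see \cite{Blu99,Eks16}. The idea of giving one branch mass about $r^{s/2}$ is from \cite[Section 4]{LL25}. Our positions have a smooth law, so one level of the construction suffices to estimate $\hat\mu$ at a given frequency.

\begin{thm}\label{thm-nonconv}
Let $0<s\leq1$. The random probability measure $\mu$ on $[0,1]$ defined below is almost surely an $s$-dimensional Salem measure, and for some $x_0$ it satisfies
\begin{equation}\label{heavy}
\mu(B(x_0,r))\gtrsim r^{s/2},\quad\forall\,0<r\leq1.
\end{equation}
Consequently, it almost surely has no Fourier frame.
\end{thm}

Let $\mathcal D_n$ be the family of half-open dyadic intervals of length $2^{-n}$ in $[0,1)$, and let $D_n(x)$ be the one containing $x$. Attach to the dyadic intervals independent random variables $U_D$ with a common density $\psi\in C_0^\infty(0,1)$. With $\rho:=2^{-1/s}$, define on $[0,1)$
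$$Y(x):=\sum_{n\geq1}\rho^nU_{D_n(x)},\qquad d\sigma(x):=\frac{dx}{2\sqrt x},$$
and let $\mu:=Y_*\sigma$ be the image measure. For $D\in\mathcal D_n$, let $K_D$ be the closed interval of length $\rho^n$ whose left endpoint is the value on $D$ of the $n$th partial sum of $Y$. Since $\rho\leq1/2$, these intervals form a nested binary family starting from $[0,1]$, and $Y(D)\subset K_D$. Thus $\supp\mu=\bigcap_n\bigcup_{D\in\mathcal D_n}K_D$.

\begin{proof}[Proof of Theorem \ref{thm-nonconv}]
As $2^n\rho^{ns}=1$, we have $\dH\supp\mu\leq s$. Also
$$\mu(B(Y(0),\rho^n))\geq\sigma([0,2^{-n}))=\rho^{ns/2},$$
which gives \eqref{heavy}.

Fix $0<\epsilon<1$. For large $|\xi|$ choose $n\geq1$ with $\rho^n|\xi|\approx|\xi|^\epsilon$, and condition on all $U_D$ with $D\notin\mathcal D_n$. Then
$$\hat\mu(\xi)=\sum_{D\in\mathcal D_n}a_D\,e(\rho^n\xi U_D),$$
where the $a_D$ are constants with $|a_D|\leq\sigma(D)$. We have
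$$\sum_{D\in\mathcal D_n}\sigma(D)^2=2^{-n}\sum_{j=1}^{2^n}\big(\sqrt j-\sqrt{j-1}\big)^2\lesssim n2^{-n}\lesssim|\xi|^{-s(1-\epsilon)}\log|\xi|.$$
Moreover $|\hat\psi(k\rho^n\xi)|\lesssim_{m,\epsilon}|\xi|^{-m}$ for all integers $k\neq0$, because $\psi$ is smooth. Lemma \ref{lem-moment} now yields
$$\E|\hat\mu(\xi)|^{2m}\lesssim_{m,\epsilon}\big(|\xi|^{-s(1-\epsilon)}\log|\xi|\big)^m.$$
So \eqref{decay} holds almost surely by Lemma \ref{lem-decay}, and Corollary \ref{cor-heavy} excludes Fourier frames.
\end{proof}

\section{Random images}\label{sec-images}
Let $W$ be standard Brownian motion on $[0,1]$. We use its independent Gaussian increments, and the fact that it is almost surely H\"older continuous of every order $\gamma<1/2$. The moment computation below is Kahane's \cite{Kah85}, arranged as in \cite[Section 5]{LL25}. It needs only finite energies, so no new measure has to be built on the time axis.

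\begin{thm}\label{thm-Brownian}
Let $0<s\leq1$, and let $\sigma$ be a probability measure on $[0,1]$ with $\dH\supp\sigma=s/2$ and $I_t(\sigma)<\infty$ for all $0<t<s/2$. Suppose that for some $0<a<s/2$,
$$\sup_x\sigma(B(x,r))\gtrsim r^a,\quad\forall\,0<r\leq1.$$
Then almost surely $\mu:=W_*\sigma$ is an $s$-dimensional Salem measure with no Fourier frame.
\end{thm}

Theorem \ref{thm-nonconv}, applied with $s/2$ in place of $s$, provides such a $\sigma$ with $a=s/4$.

\begin{proof}
H\"older continuity gives $\dH\supp\mu\leq s$, and $\sup_y\mu(B(y,r))\gtrsim_\gamma r^{a/\gamma}$ for $0<r\leq1$ and $0<\gamma<1/2$. We can choose $\gamma$ with $a/\gamma<s$. By Corollary \ref{cor-heavy}, it remains to prove \eqref{decay}.

Let $V(x)$ be the variance of $\sum_{j=1}^m\big(W(x_j)-W(x_{m+j})\big)$, so that
$$\E|\hat\mu(\xi)|^{2m}=\int\exp\big(-2\pi^2\xi^2V(x)\big)\,d\sigma(x_1)\cdots d\sigma(x_{2m}).$$
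Arrange the $x_j$ as $v_1\leq\cdots\leq v_{2m}$, and write the sum in terms of consecutive increments. The increment $W(v_{2j})-W(v_{2j-1})$ occurs in an odd number of terms, so its coefficient is a nonzero integer. Hence $V(x)\geq\sum_{j=1}^m(v_{2j}-v_{2j-1})$. Sum over the $(2m)!$ orderings and use $e^{-u}\leq u^{-t/2}$ for $u>0$. For $0<t<s$ this gives
$$\E|\hat\mu(\xi)|^{2m}\leq(2m)!\Big(\iint e^{-\xi^2|x-y|}\,d\sigma(x)\,d\sigma(y)\Big)^m\leq(2m)!\,I_{t/2}(\sigma)^m\,|\xi|^{-mt}.$$
Lemma \ref{lem-decay} completes the proof.
\end{proof}

\section{Diophantine approximations}\label{sec-dioph}

\begin{thm}\label{thm-dioph}
Let $0<s\leq1$. There are a rapidly increasing sequence $\{q_i\}$ and an $s$-dimensional Salem measure $\mu$ supported in
\begin{equation}\label{dioph-set}
\bigcap_{i\geq1}\ \bigcup_{1\leq H\leq q_i^{s/2}}\mathcal N_{1/q_i}\Big(\frac\Z H\Big)\cap\Big[-\frac12,\frac12\Big]
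\end{equation}
such that $\hat\mu>0$ on $\R$ and $\mu$ has no Fourier frame.
\end{thm}

The construction is Kaufman's \cite{Kau81}. As in \cite{Ham19}, we avoid primes by using the divisor bound: a nonzero integer $k$ has $O_\epsilon(|k|^\epsilon)$ divisors \cite[Theorem 315]{HW79}. As in \cite{LL25}, the denominator $H=1$ makes the Fourier transform positive.

The $i$th step changes $\hat\mu$ by at most about $q_i^{-s/2}$, at frequencies up to about $q_i$. It also leaves mass at least about $q_i^{-s/2}$ within $1/q_i$ of the origin. Proposition \ref{prop-gap} compares the first quantity with the square root of the second, so it applies with room to spare.

\subsection{Construction of the measure}
Take an even nonnegative $\varphi\in C_0^\infty(-\frac1{12},\frac1{12})$ with integral $1$, and put $\phi:=\varphi*\varphi$. Then $\phi$ is supported in $(-\frac16,\frac16)$, both $\phi$ and $\hat\phi$ are nonnegative, $\hat\phi(0)=1$, and $\hat\phi\geq\frac12$ on $[-1,1]$. For an integer $Q\geq1$ let $q:=Q^{2/s}$ and
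$$F_Q(x):=\frac1Q\sum_{H=1}^Q\sum_{v\in\Z}\frac qH\,\phi\Big(q\Big(x-\frac vH\Big)\Big).$$
This function is smooth, nonnegative and $1$-periodic, with
\begin{equation}\label{coeff}
\hat{F_Q}(k)=\frac{\#\{1\leq H\leq Q:H\mid k\}}Q\,\hat\phi(k/q)\geq0,\qquad\hat{F_Q}(0)=1.
\end{equation}
For $k\neq0$ and $0<\epsilon<1$, the divisor bound gives
$$\hat{F_Q}(k)\lesssim_\epsilon Q^{-1}|k|^\epsilon(1+|k|/q)^{-2}\leq Q^{-1}q^\epsilon(1+|k|/q)^{-1}.$$
For $g\in C_0^\infty(\R)$ we have
\begin{equation}\label{product}
\hat{gF_Q}(\xi)=\sum_{k\in\Z}\hat{F_Q}(k)\,\hat g(\xi-k).
\end{equation}
Since $1+|\xi|/q\leq(1+|k|/q)(1+|\xi-k|)$ and $\hat g$ decays rapidly, it follows that
$$|\hat{gF_Q}(\xi)-\hat g(\xi)|\lesssim_{g,\epsilon}Q^{-1}q^\epsilon(1+|\xi|/q)^{-1}.$$

Start from $g_0:=\phi$ and $Q_0=q_0=1$. For $i\geq1$ put
$$g_i:=g_{i-1}F_{Q_i},\qquad q_i:=Q_i^{2/s},\qquad a_i:=Q_i^{-1+\frac1{i+2}}\leq Q_i^{-2/3},$$
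where the integer $Q_i\geq2Q_{i-1}$ is so large that
$$|\hat{g_i}(\xi)-\hat{g_{i-1}}(\xi)|\leq a_i(1+|\xi|/q_i)^{-1},\quad\forall\,\xi\in\R.$$
By the previous estimate with $2\epsilon/s<1/(i+2)$, every sufficiently large $Q_i$ will do.

The functions $g_i$ are nonnegative with decreasing compact supports, and $\hat{g_i}$ converges uniformly. Hence $g_i\,dx$ converges weakly to a finite measure $\mu$ supported in \eqref{dioph-set}. With a suitable constant $a_0$,
\begin{equation}\label{majorant}
|\hat\mu(\xi)|\leq\sum_{i\geq0}a_i(1+|\xi|/q_i)^{-1}.
\end{equation}
By \eqref{coeff} and \eqref{product},
\begin{equation}\label{monotone}
0\leq\hat\phi=\hat{g_0}\leq\hat{g_1}\leq\cdots\leq\hat\mu,
\end{equation}
so $\mu\neq0$.

For each $i$, the set \eqref{dioph-set} is covered by $O(Q_i^2)=O(q_i^s)$ intervals of length $2/q_i$, so $\dH\supp\mu\leq s$. For $0<t<s$, \eqref{majorant} gives
$$|\hat\mu(\xi)|\leq\sum_{i\geq0}a_i(q_i/|\xi|)^{t/2}=|\xi|^{-t/2}\sum_{i\geq0}a_iQ_i^{t/s}\lesssim_t|\xi|^{-t/2}.$$
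Thus $\mu$ is an $s$-dimensional Salem measure.

\subsection{No Fourier frames}
Let $i\geq1$ and $|\xi|\leq q_i$, and round $\xi$ toward zero to an integer $k$. Keep only this $k$ in \eqref{product} and only $H=1$ in \eqref{coeff}. By \eqref{monotone},
$$\hat\mu(\xi)\geq\hat{g_i}(\xi)\geq Q_i^{-1}\,\hat\phi(k/q_i)\,\hat\phi(\xi-k)\geq\frac1{4Q_i}.$$
In particular $\hat\mu>0$ on $\R$, and
$$\|\phi\|_{L^\infty}M(q_i)\geq\int\phi(q_ix)\,d\mu(x)=\frac1{q_i}\int\hat\phi(\xi/q_i)\,\hat\mu(\xi)\,d\xi\geq\frac1{4Q_i}.$$
Now apply Proposition \ref{prop-gap} with $R_i=q_i$. Condition (i) is \eqref{majorant}. Condition (ii) holds because $a_iM(q_i)^{-1/2}\lesssim Q_i^{-1/6}\leq2^{-i/6}$. Condition (iii) holds because $q_iM(q_i)\gtrsim q_i/Q_i\geq Q_i$. So $\mu$ has no Fourier frame. This proves Theorem \ref{thm-dioph} and completes the proof of Theorem \ref{thm-main}.\qed

\begin{thebibliography}{99}

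\bibitem{Blu96} C.~Bluhm. Random recursive construction of Salem sets. \emph{Ark. Mat.}, 34:51--63, 1996.

\bibitem{Blu99} C.~Bluhm. Fourier asymptotics of statistically self-similar measures. \emph{J. Fourier Anal. Appl.}, 5:355--362, 1999.

\bibitem{Che16} X.~Chen. Sets of Salem type and sharpness of the $L^2$-Fourier restriction theorem. \emph{Trans. Amer. Math. Soc.}, 368:1959--1977, 2016.

\bibitem{DLT26} J.~de~Dios~Pont, L.~Liehr, and M.~A. Taylor. Cantor measures with odd base do not admit Fourier frames. arXiv:2607.08656, 2026.

\bibitem{DS52} R.~J. Duffin and A.~C. Schaeffer. A class of nonharmonic Fourier series. \emph{Trans. Amer. Math. Soc.}, 72:341--366, 1952.

\bibitem{DHSW11} D.~E. Dutkay, D.~Han, Q.~Sun, and E.~Weber. On the Beurling dimension of exponential frames. \emph{Adv. Math.}, 226:285--297, 2011.

\bibitem{DL14} D.~E. Dutkay and C.-K. Lai. Uniformity of measures with Fourier frames. \emph{Adv. Math.}, 252:684--707, 2014.

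\bibitem{Eks16} F.~Ekstr\"om. Fourier dimension of random images. \emph{Ark. Mat.}, 54:455--471, 2016.

\bibitem{FSW26} X.-Y. Fu, Z.-J. Song, and W.-J. Wang. A Walsh-quotient obstruction for Fourier frames on odd reciprocal-power Bernoulli convolutions. arXiv:2607.10547, 2026.

\bibitem{FWZ26} Y.-S. Fu, X.-G. Wang, and M.~Zhu. Deterministic Salem sets, spectral measures and Wright's problems 14 and 15 on lacunary maximal functions. arXiv:2612.01991, 2026.

\bibitem{Ham19} K.~Hambrook. Explicit Salem sets and applications to metrical Diophantine approximation. \emph{Trans. Amer. Math. Soc.}, 371:4353--4376, 2019.

\bibitem{HW79} G.~H. Hardy and E.~M. Wright. \emph{An Introduction to the Theory of Numbers}. Oxford University Press, fifth edition, 1979.

\bibitem{HLL13} X.-G. He, C.-K. Lai, and K.-S. Lau. Exponential spectra in $L^2(\mu)$. \emph{Appl. Comput. Harmon. Anal.}, 34:327--338, 2013.

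\bibitem{ILLW22} A.~Iosevich, C.-K. Lai, B.~Liu, and E.~Wyman. Fourier frames for surface-carried measures. \emph{Int. Math. Res. Not. IMRN}, (3):1644--1665, 2022.

\bibitem{IP00} A.~Iosevich and S.~Pedersen. How large are the spectral gaps? \emph{Pacific J. Math.}, 192:307--314, 2000.

\bibitem{JP98} P.~E.~T. Jorgensen and S.~Pedersen. Dense analytic subspaces in fractal $L^2$-spaces. \emph{J. Anal. Math.}, 75:185--228, 1998.

\bibitem{Kah85} J.-P. Kahane. \emph{Some Random Series of Functions}. Cambridge University Press, second edition, 1985.

\bibitem{Kau81} R.~Kaufman. On the theorem of Jarn\'{\i}k and Besicovitch. \emph{Acta Arith.}, 39:265--267, 1981.

\bibitem{LP09} I.~{\L}aba and M.~Pramanik. Arithmetic progressions in sets of fractional dimension. \emph{Geom. Funct. Anal.}, 19:429--456, 2009.

\bibitem{LSX26} C.-K. Lai, R.~Shi, and Y.-H. Xie. A new type of deterministic Salem sets and its spectrality. arXiv:2609.22772, 2026.

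\bibitem{Lev18} N.~Lev. Fourier frames for singular measures and pure type phenomena. \emph{Proc. Amer. Math. Soc.}, 146:2883--2896, 2018.

\bibitem{LL25} L.~Li and B.~Liu. Fourier frames on Salem measures. arXiv:2506.01280, 2025.

\bibitem{Mat15} P.~Mattila. \emph{Fourier Analysis and Hausdorff Dimension}. Cambridge University Press, 2015.

\bibitem{NOU16} S.~Nitzan, A.~Olevskii, and A.~Ulanovskii. Exponential frames on unbounded sets. \emph{Proc. Amer. Math. Soc.}, 144:109--118, 2016.

\bibitem{Sal51} R.~Salem. On singular monotonic functions whose spectrum has a given Hausdorff dimension. \emph{Ark. Mat.}, 1:353--365, 1951.

\bibitem{Shi21} R.~Shi. On dimensions of frame spectral measures and their frame spectra. \emph{Ann. Fenn. Math.}, 46:483--493, 2021.

\end{thebibliography}

\end{document}
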